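\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pf}[1]{\medskip\noindent\underline{Proof of #1:}}

\begin{document}
\begin{center}
\textbf{\textsf{Existence and structure of optimal shapes for the first curl eigenvalue}}
\end{center}
\begin{center}
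Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} We study the minimisation of the first positive curl eigenvalue and the maximisation of helicity among domains of given volume in $\R^3$, with no restriction on their geometry. We show that the two problems have the same relaxation, a problem for densities $0\leq\theta\leq1$, and that the relaxed problem has a solution. Up to translations and subsequences, every minimising sequence converges to a solution.

We then prove that every solution has compact support and equals $1$ on an open set containing more than half of its volume. On this set the eigenfield is an analytic Beltrami field whose speed tends to a constant at the boundary.

Lastly, we show that the field lines outside the closure of this set are straight segments. We do not decide whether such segments occur, nor whether the optimal density is the indicator function of a set.

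\medskip
\noindent\textit{Keywords}: Isoperimetric problems, Curl operator, Beltrami fields, Helicity, Relaxation

\noindent\textit{2020 MSC}: 35P15, 35J70, 49J45, 49Q10, 76W05}

\section{Introduction}
A magnetic field which minimises its energy at fixed helicity is an eigenfield of curl, as Woltjer observed \cite{W58}. The least ratio of energy to helicity depends on the region occupied by the field, and one would like to know which region of given volume makes it smallest. There are two versions of this question. Cantarella, DeTurck, Gluck and Teytel \cite{CDGT} admit all divergence-free fields tangent to the boundary. Enciso and Peralta-Salas \cite{EPS} and Gerner \cite{G23} also require the fluxes of the field to vanish. This leads to the minimisation of the first positive curl eigenvalue, the analogue for curl of the Faber-Krahn problem.

Most of what is known assumes that a smooth optimal domain exists. Its boundary then consists of tori \cite{CDGT,EPS,G23}. For the curl problem its eigenvalue is simple \cite{G23}, and large classes of solids of revolution are excluded \cite{EPS,G23}. Further obstructions for the helicity problem are given in \cite{G25}. The authors of \cite{CDGT} expected the optimal shape to be singular. Existence has been proved only in classes which are compact for geometric reasons: convex domains and uniformly H\"older domains in a box \cite{EGPS}, and domains with a uniform ball condition \cite{G23b}. It is pointed out in \cite{EGPS} that existence is unclear even among quasi-open sets, and the question is listed as open in the recent work \cite{HMPS}. The sharp curl-Sobolev inequality of Wang and Zhang \cite{WZ} solves the corresponding problem for conformal metrics on the sphere, in which the support of the field is not constrained.

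The difficulty is that the magnetic energy contains no derivatives. For the Dirichlet Laplacian, or for the Stokes operator \cite{HMP}, eigenfunctions along a minimising sequence converge strongly on bounded sets, so the volume of their support cannot increase in the limit. A divergence-free field, in contrast, can be squeezed into many thin layers with almost no change of helicity. The limit of a sequence of domains must therefore be allowed to be a volume fraction $\theta$.

Our first result, Theorem \ref{T1}, computes the eigenvalue of such a limit. It is the same for both problems. Consequently the two isoperimetric constants are equal, although the problems have so far been treated as distinct. Theorem \ref{T2} shows that an optimal $\theta$ exists and that minimising sequences are compact up to translations. Theorem \ref{T3} describes every optimal $\theta$, with no assumption of regularity or symmetry. In particular the optimal shape is bounded, and more than half of it is an open set on which the classical optimality conditions hold. This settles the existence problem in the closure of the class of smooth domains. It does not settle it in the class of sets, see Remark \ref{R1}.

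Several of the tools are borrowed. The convex function $F$ of Section 4 and the use of laminates come from the work of Kohn and Strang on optimal design \cite{KS}. The compactness argument follows Lions \cite{L84} and Brezis and Lieb \cite{BL}. The continuity statement in Theorem \ref{T3} is modelled on results of Santambrogio and Vespri \cite{SV} and Colombo and Figalli \cite{CF} for very degenerate equations. Those results concern gradients, whereas the curl of our field is in general discontinuous, so we give a complete proof. It uses a blow-up argument in the manner of Evans \cite{E86}.

\section{Main results}
\textbf{Conventions:} We use the notation of \cite{G23}. Thus $\Sub^V_c(\R^3)$ is the set of compact, connected, smoothly bounded domains $\bar M$ of volume $V$. The space $\mathcal V_n(\bar M)$ consists of the curls of smooth fields which are normal to $\partial\bar M$, and $\lambda_+(\bar M)$ is the smallest positive eigenvalue of curl on this space. Fields on $\bar M$ are extended by zero. The corresponding results for the largest negative eigenvalue follow by reflection.

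We write $D_r(x)$ for open balls, $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\rho_\delta$ for a standard mollifier. Let $\cX$ be the space of fields in $L^1\cap L^2(\R^3,\R^3)$ which are divergence-free as distributions. The Biot-Savart potential and the helicity of $B\in\cX$ are
\[
\BS(B)(x):=\frac1{4\pi}\int B(y)\times\frac{x-y}{|x-y|^3}\,dy,\qquad \cH(B):=\int \BS(B)\cdot B .
\]
We recall that $\BS(B)\in H^1(\R^3)$, that $\curl\BS(B)=B$, and that $\int\BS(B)\cdot B'$ is symmetric in $B$ and $B'$. The Hardy-Littlewood-Sobolev inequality gives $|\cH(B)|\leq C\|B\|_{3/2}^2$.

By \cite[Theorem 2.1]{G20}, see also \cite[Section 1]{G23b},
\begin{equation}\label{E1}
\lambda_+(\bar M)=\min\left\{\|B\|_2^2/\cH(B)\ \middle|\ B\in\mathcal V_n(\bar M),\ \cH(B)>0\right\},
\end{equation}
and the minimisers are the eigenfields. Let $\nu(\bar M)$ be the infimum of the same quotient over all $B\in\cX$ which vanish outside $\bar M$ and have positive helicity. Then $\nu(\bar M)\leq\lambda_+(\bar M)$. The problem of \cite{EPS,G23} is to minimise $\lambda_+$ on $\Sub^V_c(\R^3)$, and the problem of \cite{CDGT} is to minimise $\nu$.

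\begin{defn}[Generalised domains]
A \textit{generalised domain} is a measurable function $\theta:\R^3\to[0,1]$ with $0<\vol(\theta):=\int\theta<\infty$. We set
\[
\cM_\theta(B):=\int\frac{|B|^2}{\theta},\qquad
\nu(\theta):=\inf\left\{\frac{\cM_\theta(B)}{\cH(B)}\ \middle|\ B\in\cX,\ \cH(B)>0\right\},
\]
where $0/0:=0$ and $a/0:=\infty$ for $a>0$. We write $\theta_k\to\theta$ for weak convergence in $L^1(\R^3)$. Equivalently, $\theta_k$ converges to $\theta$ weakly-$*$ in $L^\infty$ and $\vol(\theta_k)\to\vol(\theta)$. Finally we let
\[
\Lambda:=\inf_\theta\nu(\theta)\vol(\theta)^{1/3},
\]
and we call $\theta$ \textit{optimal} if it attains this infimum.
\end{defn}
The product $\nu(\theta)\vol(\theta)^{1/3}$ is invariant under dilations. We identify a set with its indicator function, which is consistent with the definition of $\nu(\bar M)$. The following theorem shows that $\nu(\theta)$ is the lower semicontinuous envelope of both classical functionals.

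\begin{thm}[Relaxation]\label{T1}
Let $\theta$ be a generalised domain of volume $V$.
\begin{enumerate}
\item[(i)] If $\theta_k\to\theta$, then $\nu(\theta)\leq\liminf\nu(\theta_k)$. If $\nu(\theta)<\infty$, then the infimum defining $\nu(\theta)$ is attained.
\item[(ii)] If $\theta$ has compact support, then there are $\bar M_k\in\Sub^V_c(\R^3)$ with $\bar M_k\to\theta$ and
\[
\lim\lambda_+(\bar M_k)=\lim\nu(\bar M_k)=\nu(\theta).
\]
\end{enumerate}
\end{thm}

\begin{thm}[Existence of optimal shapes]\label{T2}
We have $0<\Lambda<\infty$, and for every $V>0$ there exists an optimal generalised domain of volume $V$. Moreover, let $\theta_k$ be generalised domains of volume $V$ with $\nu(\theta_k)\to\Lambda V^{-1/3}$. Then a subsequence converges, after translations, to an optimal generalised domain of volume $V$.
\end{thm}

Our main result on the shape of the solutions is the following.

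\begin{thm}[Structure of optimal shapes]\label{T3}
Let $\theta$ be an optimal generalised domain of volume $V$ and let $\lambda:=\nu(\theta)$. Let $B$ be a field which attains $\nu(\theta)$, normalised by $\cM_\theta(B)=3V$. Then the following holds.
\begin{enumerate}
\item[(i)] $\theta=\min\{|B|,1\}$. The field $B$ is bounded and has compact support.
\item[(ii)] There is a bounded Borel field $H$ on $\R^3$ with
\[
B=\theta H,\quad \curl H=\lambda B,\quad |H|\geq1\text{ a.e. on }\{\theta>0\},\quad |H|\leq1\text{ a.e. on }\{\theta<1\}.
\]
\item[(iii)] The function $\max\{|B|,1\}$ has a continuous representative. Let $U$ be the bounded open set on which it exceeds $1$. On $U$ we have $\theta=1$, and $B$ is real analytic with $\curl B=\lambda B$. Further, $|B(x)|\to1$ as $x\in U$ approaches $\partial U$.
\item[(iv)] $\vol(U)>\frac12V$ and $\int_U|B|^2>\frac56\cM_\theta(B)$.
\item[(v)] For almost every $x\notin\overline U$ with $\theta(x)>0$ there are $a<0<b$ such that $x+aH(x)$ and $x+bH(x)$ lie on $\partial U$, and $H(x+tH(x))=H(x)$ for almost every $t\in(a,b)$. In particular, $\supp\theta$ lies in the convex hull of $\overline U$.
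\end{enumerate}
\end{thm}
Part (iii) extends the condition of constant boundary speed, which was derived for smooth optimal domains in \cite{CDGT,EPS,G23}. For the two classical problems we obtain the following.

\begin{cor}[The classical problems]\label{C1}
For every $V>0$,
\[
\inf_{\bar M\in\Sub^V_c(\R^3)}\lambda_+(\bar M)=\inf_{\bar M\in\Sub^V_c(\R^3)}\nu(\bar M)=\Lambda V^{-1/3}.
\]
Let $\bar M_k$ be a minimising sequence for either problem, and let $B_k$ minimise the corresponding quotient on $\bar M_k$, with $\|B_k\|_2^2=3V$. After translations and passing to a subsequence, there are $\theta,B,H,U$ as in Theorem \ref{T3} such that $\bar M_k\to\theta$ and
\[
\vol(U\setminus\bar M_k)\to0,\qquad \int_{\bar M_k}|B_k-H|^2\to0,\qquad B_k\to B\text{ in }L^2(U).
\]
\end{cor}

\begin{rem}\label{R1}
We do not prove that $\theta$ takes only the values $0$ and $1$. This would follow if the segments in (v) were absent and $\partial U$ were a null set, and we establish neither. By Corollary \ref{C1}, however, an open, quasi-open or measurable set which minimises $\nu$ in its class is an optimal generalised domain. Hence Theorem \ref{T3} applies to any such set. The remaining existence question is exactly whether one of the densities furnished by Theorem \ref{T2} is the indicator function of a set in the class.
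\end{rem}

\section{Proof of Theorem \ref{T1}}
\subsection{Preparing for the proof}
For $0<\delta<1$ we define $\BS_\delta$ and $\cH_\delta$ like $\BS$ and $\cH$, with the integration restricted to $\delta\leq|x-y|\leq1/\delta$. The kernel of $\BS_\delta$ is bounded and has compact support.

\begin{lem}\label{L1}
For every $B\in\cX$ and every generalised domain $\theta$ we have
\begin{gather}
|\cH(B)-\cH_\delta(B)|\leq\delta\|B\|_2^2+\delta^2\|B\|_1^2,\label{E2}\\
|\cH(B)-\cH(B*\rho_\delta)|\leq C\delta\|B\|_2^2,\label{E3}\\
|\cH(B)|\leq C\cM_\theta(B)\vol(\theta)^{1/3}.\label{E4}
\end{gather}
\end{lem}
\pf{Lemma \ref{L1}} The near part of the kernel has $L^1$-norm at most $\delta$, and the far part is bounded by $\delta^2$. This gives (\ref{E2}). The Fourier multiplier of $\BS$ is bounded by $C/|\xi|$, while $\big|1-|\hat\rho_\delta(\xi)|^2\big|\leq C\delta|\xi|$. This gives (\ref{E3}). By H\"older's inequality $\|B\|_{3/2}^2\leq\cM_\theta(B)(\int\theta^3)^{1/3}$, and (\ref{E4}) follows from $\theta\leq1$. $\square$

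\begin{lem}\label{L2}
Let $\theta_k$ be generalised domains of bounded volume which converge weakly-$*$ in $L^\infty$ to a function $\theta$. Let $B_k\in\cX$ with $\cM_{\theta_k}(B_k)$ bounded. Then $B_k$ is bounded in $L^1\cap L^2$. If $B_k\rightharpoonup B$ in $L^2$, then $B\in\cX$ and
\[
\cM_\theta(B)\leq\liminf\cM_{\theta_k}(B_k).
\]
If in addition $\theta_k\to\theta$, then $B_k\rightharpoonup B$ in $L^1$ and $\cH(B_k)\to\cH(B)$.
\end{lem}
\pf{Lemma \ref{L2}} We have $\|B_k\|_2^2\leq\cM_{\theta_k}(B_k)$ and, for every measurable set $S$,
\begin{equation}\label{E5}
\Big(\int_S|B_k|\Big)^2\leq\cM_{\theta_k}(B_k)\int_S\theta_k .
\end{equation}
This gives the bounds and shows that $B\in\cX$. Lower semicontinuity follows from the formula
\[
\cM_\theta(B)=\sup_Y\int\left(2B\cdot Y-\theta|Y|^2\right),
\]
where $Y$ runs over the bounded measurable fields with compact support.

If $\theta_k\to\theta$, then (\ref{E5}) shows that $\sup_k\int_{|x|>R}|B_k|\to0$ as $R\to\infty$. Hence $B_k\rightharpoonup B$ in $L^1$. For fixed $\delta$ the fields $\BS_\delta(B_k)$ are uniformly bounded and converge pointwise, and hence in $L^2_{loc}$, to $\BS_\delta(B)$. Therefore $\cH_\delta(B_k)\to\cH_\delta(B)$, and we conclude by (\ref{E2}). $\square$

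\subsection{The proof}
\pf{Theorem \ref{T1}} (i) We may assume that $\nu(\theta_k)$ has a finite limit, which is positive by (\ref{E4}). Choose $B_k$ with $\cH(B_k)=1$ and $\cM_{\theta_k}(B_k)\leq\nu(\theta_k)+1/k$, and apply Lemma \ref{L2} to a weakly convergent subsequence. The limit satisfies $\cH(B)=1$ and $\cM_\theta(B)\leq\lim\nu(\theta_k)$. Taking $\theta_k=\theta$ gives the second claim.

\medskip
(ii) Let $B$ attain $\nu(\theta)$, or let $B=0$ if $\nu(\theta)=\infty$. Fix an open cube $Q\supset\supp\theta$ and an open ball $D\supset\overline Q$. We say that pairs $(\theta_j,B_j)$ supported in $\overline D$ \textit{approximate} $(\theta,B)$ if
\[
\theta_j\to\theta,\qquad B_j\rightharpoonup B\text{ in }L^2,\qquad \limsup\cM_{\theta_j}(B_j)\leq\cM_\theta(B).
\]
The weak topologies are metrisable on the bounded sets involved, so successive approximations can be combined by a diagonal argument. We make four of them.

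\textit{Step 1.} The function $(b,t)\mapsto|b|^2/t$ is convex. By Jensen's inequality, $(\theta,B)$ is therefore approximated by $\big((1-\epsilon)\theta*\rho_\epsilon+\epsilon1_Q,\ B*\rho_\epsilon\big)$. So we may assume that $\theta$ is smooth and positive on $\overline Q$ and zero elsewhere, and that $B\in C^\infty_c(Q)$. By the Poincar\'e lemma for compact supports, $B=\curl A$ with $A\in C_c^\infty(Q)$.

\textit{Step 2.} Take shape-regular triangulations of $Q$ whose mesh size tends to zero. Replace $A$ by its piecewise affine interpolant, and $\theta$ by its mean on each simplex. The new $\theta$ and $\curl A$ converge uniformly on $Q$ to the old ones. So we may assume that $A$ is Lipschitz, that it vanishes outside $Q$, and that $\theta$ and $B=\curl A$ are constant on each simplex.

\textit{Step 3.} Let $\theta=t\in(0,1]$ and $B=b$ on a simplex $T$. Write $b=|b|\,e_1\times e_2$ with orthonormal $e_1,e_2$. Let $\chi$ be the $1$-periodic extension of the indicator function of $[0,t)\subset[0,1)$, and let $g$ be a periodic primitive of $\chi/t-1$. On $T$ we add to $A$ the field
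\[
\epsilon\,|b|\,g(x\cdot e_1/\epsilon)\,\min\{1,\operatorname{dist}(x,\partial T)/\epsilon\}\,e_2 .
\]
Doing this on every simplex gives Lipschitz fields $A_\epsilon$ which converge uniformly to $A$. The fields $B_\epsilon:=\curl A_\epsilon$ are uniformly bounded, and
\[
B_\epsilon=\chi(x\cdot e_1/\epsilon)\,b/t\quad\text{on }\{x\in T\mid\operatorname{dist}(x,\partial T)>\epsilon\}.
\]
Let $K_\epsilon$ be the closure of the union, over all $T$, of the points of $T$ where $\operatorname{dist}(x,\partial T)\leq\epsilon$ or $\chi(x\cdot e_1/\epsilon)=1$. Then $B_\epsilon$ vanishes outside $K_\epsilon$. Moreover $K_\epsilon\to\theta$, $B_\epsilon\rightharpoonup B$ and
\[
\|B_\epsilon\|_2^2\to\sum_T\vol(T)\,|b|^2/t=\cM_\theta(B).
\]
So we may assume that $\theta$ is a compact set $K\subset\overline Q$, and that $B=\curl A$ with $A$ Lipschitz and supported in $\overline Q$.

\textit{Step 4.} By Vitali's covering theorem there are finitely many disjoint closed balls $\overline{D_i}\subset D\setminus K$ which cover $D\setminus K$ up to a set of measure less than $\epsilon$. Then $\bar M:=\overline D\setminus\bigcup_iD_i$ is compact, connected and smoothly bounded. It contains $K$ in its interior, and $\vol(\bar M\setminus K)<\epsilon$.

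For small $\delta$ the field $A*\rho_\delta$ has compact support in $D$ and is curl-free near each $\overline{D_i}$. On a slightly larger ball it is thus the gradient of a smooth function. Subtracting the gradients of suitable cut-offs of these functions gives a smooth potential of $B*\rho_\delta$ which vanishes near $\partial\bar M$. Hence $B*\rho_\delta\in\mathcal V_n(\bar M)$, and the pairs $(\bar M,B*\rho_\delta)$ approximate $(K,B)$.

\medskip
We have thus approximated the original pair by pairs $(\bar M_k,B_k)$ with $B_k\in\mathcal V_n(\bar M_k)$. By Lemma \ref{L2}, $\cH(B_k)\to\cH(B)$, so (\ref{E1}) gives $\limsup\lambda_+(\bar M_k)\leq\nu(\theta)$. On the other hand, $\nu(\theta)\leq\liminf\nu(\bar M_k)$ by (i), and $\nu(\bar M_k)\leq\lambda_+(\bar M_k)$. Dilations by factors tending to $1$ make the volumes equal to $V$ without changing any of these limits. $\square$

\section{Proof of Theorem \ref{T2}}
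\subsection{An equivalent inequality}
We have $\Lambda>0$ by (\ref{E4}), and $\Lambda<\infty$ by considering a ball. For $b\in\R^3$ define
\begin{equation}\label{E6}
F(b):=\min_{0\leq t\leq1}\left(\frac{|b|^2}{t}+t\right)=
\begin{cases}2|b|,&|b|\leq1,\\ 1+|b|^2,&|b|\geq1,\end{cases}
\end{equation}
and let $\cF(B):=\int F(B)$. The function $F$ is convex, and the minimum in (\ref{E6}) is attained only at $t=\min\{|b|,1\}$. Thus
\begin{equation}\label{E7}
\cF(B)\leq\cM_\theta(B)+\vol(\theta),\quad\text{with equality if and only if }\theta=\min\{|B|,1\}\text{ a.e.}
\end{equation}

\begin{lem}\label{L3}
Let $\kappa:=3\cdot4^{-4/3}/\Lambda$. Then $\cH(B)\leq\kappa\,\cF(B)^{4/3}$ for all $B\in\cX$.
\end{lem}
\pf{Lemma \ref{L3}} Let $B\neq0$ and $\theta:=\min\{|B|,1\}$. The definition of $\Lambda$ and the inequality between the geometric and arithmetic means give
\[
\Lambda\cH(B)\leq\cM_\theta(B)\vol(\theta)^{1/3}
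=3\left[\left(\tfrac13\cM_\theta(B)\right)^3\vol(\theta)\right]^{1/3}
\leq3\left(\tfrac14\cF(B)\right)^{4/3}.\qquad\square
\]
We note for later use that if $\lambda=\Lambda V^{-1/3}$, then
\begin{equation}\label{E8}
\kappa(4V)^{4/3}=3V/\lambda .
\end{equation}

\subsection{The proof}
\begin{prop}\label{P1}
Let $\lambda=\Lambda V^{-1/3}$. Suppose that $\vol(\theta_k)=V$, $\cM_{\theta_k}(B_k)=3V$ and $\cH(B_k)\to3V/\lambda$. Then, after translations and passing to a subsequence, $\theta_k\to\theta$ and $B_k\rightharpoonup B$ in $L^2$, where
\[
\vol(\theta)=V,\qquad\cM_\theta(B)=3V,\qquad\cH(B)=3V/\lambda .
\]
\end{prop}
\pf{Proposition \ref{P1}} The $B_k$ are bounded in $L^1\cap L^2$. By (\ref{E2}) we can fix $\delta$ such that $\cH_\delta(B_k)\geq V/\lambda$ for large $k$. Since $\cH_\delta(B_k)\leq\|B_k\|_1\sup|\BS_\delta(B_k)|$, we may translate so that $|\BS_\delta(B_k)(0)|\geq c>0$. Along a subsequence, $B_k\rightharpoonup B$ in $L^2$ and $\theta_k$ converges weakly-$*$ to some $\theta$. Then $|\BS_\delta(B)(0)|\geq c$, so $B\neq0$. By Lemma \ref{L2} and (\ref{E7}),
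\begin{equation}\label{E9}
\cM_\theta(B)\leq3V,\qquad\vol(\theta)\leq V,\qquad0<m:=\cF(B)\leq\cM_\theta(B)+\vol(\theta)\leq4V .
\end{equation}

Let $R_k:=B_k-B$. Since $\BS(B)\in L^2$, we have
\begin{equation}\label{E10}
\cH(B_k)=\cH(B)+\cH(R_k)+o(1).
\end{equation}
Now fix any $\epsilon>0$ and denote convolution with $\rho_\epsilon$ by a superscript $\epsilon$. The fields $R_k^\epsilon$ are uniformly bounded and tend to zero pointwise. As $F$ is locally Lipschitz,
\[
\left|F(B^\epsilon+R_k^\epsilon)-F(R_k^\epsilon)-F(B^\epsilon)\right|\leq C_\epsilon|B^\epsilon|\in L^1,
\]
and the left-hand side tends to zero pointwise. Dominated convergence, Jensen's inequality and (\ref{E7}) yield
\[
\cF(B^\epsilon)+\cF(R_k^\epsilon)=\cF(B_k^\epsilon)+o(1)\leq\cF(B_k)+o(1)\leq4V+o(1).
\]
By Lemma \ref{L3} and (\ref{E3}) we therefore have
\[
\limsup\cH(R_k)\leq\kappa\left(4V-\cF(B^\epsilon)\right)^{4/3}+C\epsilon .
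\]
Let $\epsilon\to0$. Then $\cF(B^\epsilon)\to m$, and (\ref{E8}), (\ref{E10}) and Lemma \ref{L3} give
\[
\kappa(4V)^{4/3}\leq\cH(B)+\kappa(4V-m)^{4/3}\leq\kappa m^{4/3}+\kappa(4V-m)^{4/3}.
\]
Since $m>0$, this forces $m=4V$ and $\cH(B)=3V/\lambda$. Hence $\cM_\theta(B)=3V$ and $\vol(\theta)=V$ in (\ref{E9}). The last equality shows that $\theta_k\to\theta$. $\square$

\pf{Theorem \ref{T2}} By invariance under dilations, minimising sequences of volume $V$ exist. Given one, choose fields $B_k$ which attain $\nu(\theta_k)$, normalise them by $\cM_{\theta_k}(B_k)=3V$, and apply Proposition \ref{P1}. The limit has volume $V$ and satisfies $\nu(\theta)\leq\Lambda V^{-1/3}$, so it is optimal. $\square$

\section{Proof of Theorem \ref{T3}}
Throughout this section $\theta$ and $B$ are as in Theorem \ref{T3}, and $A:=\BS(B)$. After a dilation we may assume that $\lambda=1$, so that $V=\Lambda^3$.

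\subsection{The Euler-Lagrange equation}
Let $\mathcal G$ be the set of pairs $(h,b)\in\R^3\times\R^3$ for which $2h$ is a subgradient of $F$ at $b$. Explicitly, $(h,b)\in\mathcal G$ means that
\[
b=h\ \text{ if }|h|>1,\qquad b\in[0,1]\,h\ \text{ if }|h|=1,\qquad b=0\ \text{ if }|h|<1 .
\]
Let $\pi$ be the nearest point projection onto the closed unit ball and let $P(h):=h-\pi(h)$. We claim that
\begin{equation}\label{E11}
(b-b')\cdot(h-h')\geq|P(h)-P(h')|^2\qquad\text{for all }(h,b),(h',b')\in\mathcal G .
\end{equation}
Indeed, $b-P(h)$ is a subgradient of the convex function $(|\cdot|-1)_+$ at $h$. So the left-hand side is at least $(P(h)-P(h'))\cdot(h-h')$. Further, $(P(h)-P(h'))\cdot(\pi(h)-\pi(h'))\geq0$, because $P(h)$ is an outer normal of the ball at $\pi(h)$. This proves (\ref{E11}).

\begin{lem}\label{L4}
We have $\theta=\min\{|B|,1\}$. There is $\phi\in H^1_{loc}(\R^3)$ such that $H:=A+\nabla\phi$ satisfies $(H,B)\in\mathcal G$ almost everywhere. In particular $B=\theta H$, $\curl H=B$ and $|B|\leq|H|\leq1+|B|$.
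\end{lem}
\pf{Lemma \ref{L4}} By Lemma \ref{L3}, (\ref{E7}) and (\ref{E8}),
\[
3V=\cH(B)\leq\kappa\cF(B)^{4/3}\leq\kappa(4V)^{4/3}=3V .
\]
So $\cF(B)=4V$, and $\theta=\min\{|B|,1\}$ by (\ref{E7}).

For $Z\in L^1\cap L^2$ put $\Phi(Z):=\cF(B+Z)-\cF(B)$. If $Z\in\cX$ and $0<s<1$, then Lemma \ref{L3} and the convexity of $\cF$ give
\[
\cH(B+sZ)\leq\kappa\left(4V+s\Phi(Z)\right)^{4/3},
\]
with equality at $s=0$. We differentiate at $s=0$ and use $\frac43\kappa(4V)^{1/3}=1$ to obtain
\[
2\int A\cdot Z\leq\Phi(Z)\qquad\text{for all }Z\in\cX .
\]
By the Hahn-Banach theorem, the left-hand side extends to a linear functional on $L^1\cap L^2$ which is still dominated by the convex function $\Phi$. Since $\Phi$ is bounded on the unit ball, the extension is continuous. It therefore has the form $Z\mapsto2\int H\cdot Z$ with $H\in L^\infty+L^2$.

Taking $Z=\xi1_S$, with $\xi\in\mathbb Q^3$ and $S$ bounded and measurable, shows that $(H,B)\in\mathcal G$ almost everywhere. Taking for $Z$ the curl of a test field shows that $\curl(H-A)=0$, so that $H-A$ is a gradient. $\square$

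\subsection{Boundedness and continuity}
The next lemma substitutes for the Bochner formula, which cannot be applied directly because we do not yet know where $B$ is smooth.

\begin{lem}\label{L5}
Let $e$ be a unit vector, $k>1$ and $w:=(H\cdot e-k)_+$. Then $w\in H^1_{loc}$, and for all $0\leq\zeta\in C_c^\infty(\R^3)$
\begin{equation}\label{E12}
\int\zeta|\nabla w|^2\leq\int\left(w^2\Delta\zeta+\zeta|B|^2+2w\,(e\times B)\cdot\nabla\zeta\right).
\end{equation}
\end{lem}
\pf{Lemma \ref{L5}} Fix a ball $D\supset\supp\zeta$ and $0<\epsilon<\min\{1,k-1\}$. Let $\vartheta$ be a smooth non-decreasing function which equals $\epsilon$ on $[0,1]$ and $1$ on $[1+\epsilon,\infty)$. The map $\beta(h):=\vartheta(|h|)h$ is smooth, Lipschitz and strongly monotone. Hence there is $\psi\in H^1_0(D)$ such that $H_\epsilon:=H+\nabla\psi$ satisfies $\dv\beta(H_\epsilon)=0$ in $D$. Since $H_\epsilon=A+\nabla(\phi+\psi)$ with $A\in H^1$, the method of difference quotients gives $H_\epsilon\in H^1_{loc}(D)$.

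Let $w_\epsilon:=(H_\epsilon\cdot e-k)_+$. As $\curl H_\epsilon=B$, we have almost everywhere on $\{w_\epsilon>0\}$
\[
\partial_e\beta(H_\epsilon)=\partial_eH_\epsilon=\nabla w_\epsilon-e\times B .
\]
Testing the equation $\dv\partial_e\beta(H_\epsilon)=0$ with $2w_\epsilon\zeta$ gives
\[
\int\left(2\zeta\nabla w_\epsilon+2w_\epsilon\nabla\zeta\right)\cdot(\nabla w_\epsilon-e\times B)=0 .
\]
We have $2\nabla w_\epsilon\cdot(\nabla w_\epsilon-e\times B)\geq|\nabla w_\epsilon|^2-|B|^2$. After an integration by parts, this proves (\ref{E12}) for $w_\epsilon$. It remains to show that $w_\epsilon\to w$ in $L^2(D)$.

Where $|H_\epsilon|\geq1+\epsilon$, the pair $(H_\epsilon,\beta(H_\epsilon))$ lies in $\mathcal G$. Elsewhere $|H_\epsilon|\leq2$, and both components of the pair are within $\epsilon$ of those of a pair in $\mathcal G$. Since $P$ is Lipschitz, (\ref{E11}) implies
\[
|P(H_\epsilon)-P(H)|^2\leq(\beta(H_\epsilon)-B)\cdot(H_\epsilon-H)+C\epsilon(1+|H|).
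\]
The first term on the right integrates to zero over $D$, because $\beta(H_\epsilon)-B$ is divergence-free and $H_\epsilon-H=\nabla\psi$. Thus $P(H_\epsilon)\to P(H)$ in $L^2(D)$. Finally, $(h\cdot e-k)_+$ is a Lipschitz function of $q=P(h)$. It vanishes for $|q|\leq k-1$, and equals $(q\cdot e+q\cdot e/|q|-k)_+$ otherwise. $\square$

\medskip
We write $\langle f\rangle_{x,r}$ for the mean of $f$ over $D_r(x)$, and define
\[
\mu(x):=\lim_{r\to0}\|H\|_{L^\infty(D_r(x))}.
\]

\begin{lem}\label{L6}
The field $H$ is bounded. If $\mu(x_0)>1$, then there is $\xi\in\R^3$ with $|\xi|=\mu(x_0)$ and $\langle|H-\xi|^2\rangle_{x_0,r}\to0$ as $r\to0$.
\end{lem}
\pf{Lemma \ref{L6}} With $e=\pm e_1,\pm e_2,\pm e_3$ and $k=2$, the field $|H|$ is bounded by a constant plus the sum of the six functions $w$. So Lemma \ref{L5} and the Sobolev embedding give $H\in L^6_{loc}$.

Now let $w$ be any function as in Lemma \ref{L5}, and suppose that $H\in L^{2q}_{loc}$ with $q\geq3$. Given a ball $D$, let $N$ be the Newtonian potential with
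\[
\Delta N=-|B|^21_D+\dv\left(2w\,(e\times B)1_D\right).
\]
Then $N\in W^{1,q}_{loc}$ by the Calder\'on-Zygmund inequality. By (\ref{E12}), $w^2-N$ is subharmonic in $D$, and hence locally bounded above. For $q=3$ we conclude that $H\in L^p_{loc}$ for all finite $p$. We may then take $q=4$, so that $N$ is continuous and $H$ is locally bounded. The resulting bound on a unit ball depends only on the $L^2$-norm of $H$ on the concentric ball of radius $4$. As $|H|\leq1+|B|$, it is independent of the centre. So $H\in L^\infty(\R^3)$.

We have also shown that $w^2$ is locally the sum of a subharmonic and a continuous function. A subharmonic function is upper semicontinuous and is the limit of its means. Hence
\begin{equation}\label{E13}
\lim_{r\to0}\langle w^2\rangle_{x_0,r}=\lim_{r\to0}\|w\|^2_{L^\infty(D_r(x_0))}\qquad\text{for every }x_0 .
\end{equation}
Let $\mu_0:=\mu(x_0)>1$. Choose Lebesgue points $x_j\to x_0$ of $H$ such that $H(x_j)\to\mu_0e$ for some unit vector $e$, and fix $k\in(1,\mu_0)$. Then the right-hand side of (\ref{E13}) is $(\mu_0-k)^2$. So for every $\epsilon>0$, the fraction of $D_r(x_0)$ on which $H\cdot e<\mu_0-\epsilon$ tends to zero with $r$. On $D_r(x_0)$ we also have
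\[
|H-\mu_0e|^2\leq2\mu_0(\mu_0-H\cdot e)+o(1),
\]
and the claim follows with $\xi=\mu_0e$. $\square$

\medskip
We now know that $B\in L^1\cap L^\infty$. Hence $A\in W^{1,12}(\R^3)$, so $A$ is H\"older continuous with exponent $3/4$ and tends to zero at infinity. It follows that $\phi$ is Lipschitz on $\R^3$. Let $L:=\|H\|_\infty$ and
\[
\sigma(y,r,\xi):=\left(\langle|H-\xi|^2\rangle_{y,r}+r\right)^{1/2}.
\]

\begin{lem}\label{L7}
For every $\delta\in(0,1)$ there is $\sigma_0>0$ with the following property. If $y$ is a Lebesgue point of $H$, $1+3\delta\leq|\xi|\leq L$ and $\sigma(y,r,\xi)\leq\sigma_0$, then $|H(y)-\xi|\leq2\sigma(y,r,\xi)$.
\end{lem}
\pf{Lemma \ref{L7}} The constants below may depend on $\delta$, $L$ and $A$. For $1+\delta\leq|\xi|\leq L+2$ we have almost everywhere
\begin{equation}\label{E14}
(B-\xi)\cdot(H-\xi)\geq c|H-\xi|^2,\quad|B-\xi|\leq C|H-\xi|,\quad|B-H|\leq C|H-\xi|^2 .
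\end{equation}
This is trivial where $|H|>1$, since there $B=H$. Where $|H|\leq1$, all quantities are bounded, $|H-\xi|\geq\delta$, and $(B-\xi)\cdot(H-\xi)\geq\delta^2$ by (\ref{E11}) applied to $(H,B)$ and $(\xi,\xi)$.

On $D_r(y)$ write $H=\nabla u+a$, where $u(x):=\phi(x)+A(y)\cdot x$ and $a:=A-A(y)$. Then $|a|\leq Cr^{3/4}$. Let $s\leq r$, let $c_0\in\R$, and let $\eta$ be a standard cut-off function between $D_{s/2}(y)$ and $D_s(y)$. We test $\dv(B-\xi)=0$ with $\eta^2(u-\xi\cdot x-c_0)$. The first two inequalities in (\ref{E14}) and Young's inequality give
\begin{equation}\label{E15}
\langle|H-\xi|^2\rangle_{y,s/2}\leq Cs^{-2}\langle|u-\xi\cdot x-c_0|^2\rangle_{y,s}+Cr^{3/2}.
\end{equation}

We claim that there are $\tau\in(0,1/4)$ and $\sigma_0\in(0,\delta/2)$ such that the following holds. Whenever $1+2\delta\leq|\xi|\leq L+1$ and $\sigma:=\sigma(y,r,\xi)\leq\sigma_0$, there is $\xi'$ with
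\begin{equation}\label{E16}
|\xi'-\xi|\leq\sigma,\qquad\sigma(y,\tau r,\xi')\leq\sigma/2 .
\end{equation}
Fix $\tau$, and suppose that (\ref{E16}) fails along a sequence $(y_j,r_j,\xi_j)$ with $\sigma_j\to0$. With $u$ and $a$ taken at the centre $y_j$, define on the unit ball
\[
u_j(z):=\frac{u(y_j+r_jz)-r_j\xi_j\cdot z-c_j}{r_j\sigma_j},
\]
where $c_j$ makes the mean zero. We have $\nabla u_j=(H-\xi_j-a)/\sigma_j$, with the right-hand side evaluated at $y_j+r_jz$, and $|a|/\sigma_j\leq Cr_j^{1/4}\to0$. So a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $u_\infty$ with $\langle|\nabla u_\infty|^2\rangle_{0,1}\leq1$.

By the third inequality in (\ref{E14}), $\nabla u_j$ differs from the divergence-free field $(B-\xi_j)/\sigma_j$ by at most $C(\sigma_j+r_j^{1/4})$ in $L^1$. Hence $u_\infty$ is harmonic. In particular $|\nabla u_\infty(0)|\leq1$, and
\[
|u_\infty(z)-u_\infty(0)-\nabla u_\infty(0)\cdot z|\leq C|z|^2\qquad\text{for }|z|\leq1/2 .
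\]
We apply (\ref{E15}) with $s=2\tau r_j$ and $\xi_j':=\xi_j+\sigma_j\nabla u_\infty(0)$. Since $r_j\leq\sigma_j^2$, we find
\[
\limsup\sigma_j^{-2}\sigma(y_j,\tau r_j,\xi_j')^2\leq C_1\tau^2+\tau,
\]
where $C_1$ does not depend on $\tau$. If $\tau$ was chosen with $C_1\tau^2+\tau<1/4$, this is a contradiction. This proves the claim.

Starting from $\xi$ as in the lemma, we iterate (\ref{E16}). We obtain vectors $\xi_n$ with $\sigma(y,\tau^nr,\xi_n)\leq2^{-n}\sigma$ and $|\xi_n-\xi|\leq2\sigma<\delta$. The last bound keeps $\xi_n$ in the admissible range. As $y$ is a Lebesgue point, $\xi_n\to H(y)$. $\square$

\subsection{The proof}
\pf{Theorem \ref{T3}} \textit{Parts (i) and (ii).} By Lemmas \ref{L4} and \ref{L6}, it only remains to show that $B$ has compact support. Choose $R$ such that $|A|\leq1/4$ for $|x|\geq R$. Since $B\cdot H\geq|B|$, we have
\[
B\cdot\nabla\phi\geq\tfrac34|B|\qquad\text{for }|x|\geq R .
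\]
Let $\phi_0:=\max_{|x|\leq R}|\phi|$ and $d(x):=(|x|-R)_+$. The functions
\[
\zeta_\pm:=\left(\pm\phi+\tfrac12d-\phi_0\right)_+
\]
are Lipschitz and vanish for $|x|\leq R$. They satisfy
\[
\pm B\cdot\nabla\zeta_\pm\geq\tfrac14|B|\,1_{\{\zeta_\pm>0\}}.
\]
On the other hand, $\int B\cdot\nabla\zeta=0$ for every Lipschitz function $\zeta$. Indeed, this holds after multiplying $\zeta$ by a cut-off function at a large scale $S$, and the error is at most $C\int_{|x|>S}|B|\to0$. Hence $B=0$ almost everywhere on $\{\zeta_+>0\}\cup\{\zeta_->0\}$. This set contains every point with $d>2\phi_0$.

\medskip
\textit{Part (iii).} Let $U:=\{\mu>1\}$ and $x_0\in U$. Take $\xi$ from Lemma \ref{L6}, and $\delta\in(0,1)$ with $1+3\delta\leq|\xi|$. For $y\in D_r(x_0)$ we have
\[
\sigma(y,r,\xi)^2\leq8\langle|H-\xi|^2\rangle_{x_0,2r}+r,
\]
which tends to zero with $r$. By Lemma \ref{L7}, $|H|\geq1+\delta$ almost everywhere near $x_0$. So $U$ is open, and on $U$ we have $\theta=1$ and $B=H$. Therefore $\curl B=B$ and $-\Delta B=B$ in $U$. It follows that $B$ is real analytic there and that $\mu=|B|$ on $U$.

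The function $\mu$ is upper semicontinuous and is at most $1$ outside $U$. Hence $\max\{\mu,1\}$ is continuous on $\R^3$. Since $|B|\leq|H|\leq\mu$ almost everywhere, it represents $\max\{|B|,1\}$. The set $U$ is bounded by (i).

\medskip
\textit{Part (iv).} Outside $U$ we have $|H|=1$ almost everywhere on $\{\theta>0\}$. Hence
\begin{equation}\label{E17}
\int_U\left(|B|^2-1\right)=\int\theta\left(|H|^2-1\right)=\cM_\theta(B)-V=2V .
\end{equation}
In $U$ let $f:=|B|$ and $n:=B/f$, and let $S$ be the symmetric part of $\nabla B$. The antisymmetric part has squared norm $\frac12|\curl B|^2=\frac12f^2$. It annihilates $n$, because $\curl B$ is parallel to $n$. So $\nabla f=Sn$. As $S$ is trace-free, $|Sn|^2\leq\frac23|S|^2$. Therefore
\[
f\Delta f=|\nabla B|^2-|\nabla f|^2-f^2\geq\tfrac12|\nabla f|^2-\tfrac12f^2 .
\]
This says that $v:=|B|^{1/2}$ satisfies $-\Delta v\leq v/4$ in $U$. By (iii), $v\to1$ at $\partial U$.

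The first positive curl eigenvalue of the unit ball is the first positive root of $\tan t=t$, see \cite{CDGT2}, which is less than $4.5$. So $V=\Lambda^3<\frac{4\pi}3(4.5)^3$. Suppose that $\vol(U)\leq V/2$. Then $\vol(U)\leq\frac{4\pi}3(3.58)^3$, and Lemma \ref{LA} gives
\[
\int_U\left(|B|^2-1\right)=\int_U(v^4-1)<4\vol(U)\leq2V,
\]
which contradicts (\ref{E17}). Hence $\vol(U)>V/2$. By (\ref{E17}) again, $\int_U|B|^2=2V+\vol(U)>\frac56\cdot3V$.

\medskip
\textit{Part (v).} Let $W:=\R^3\setminus\overline U$, so that $|H|\leq1$ almost everywhere in $W$. Let $\omega$ and $g$ be bounded functions with $0\leq\omega\leq C\theta$ and $\dv(\omega H)=g$. We first show that
\begin{equation}\label{E18}
\int\left(\omega\,H\cdot(\nabla X)H+g\,H\cdot X\right)=0\qquad\text{for all }X\in C_c^\infty(W,\R^3),
\end{equation}
where $\nabla X$ is the Jacobian matrix.

For small $|s|$ the map $\Psi_s:=\operatorname{id}+sX$ is a diffeomorphism of $W$. For a smooth field $Y$, direct differentiation gives
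\[
\frac{d}{ds}\left[(\nabla\Psi_s)^TY(\Psi_s)\right]=\nabla\left(Y(\Psi_s)\cdot X\right)+(\nabla\Psi_s)^T\left((\curl Y)(\Psi_s)\times X\right).
\]
We take $Y=H*\rho_\epsilon$, multiply by $\omega H$, integrate in $x$ and $s$, and let $\epsilon\to0$. This yields
\[
\int\omega\left(H(\Psi_s)\cdot(\nabla\Psi_s)H-|H|^2\right)
=\int_0^s\!\!\int\left(-g\,H(\Psi_t)\cdot X+\omega\left(B(\Psi_t)\times X\right)\cdot(\nabla\Psi_t)H\right)dx\,dt .
\]
All integrands vanish outside $\supp X$. As $t\to0$, $H(\Psi_t)\to H$ and $B(\Psi_t)\to B$ in $L^1_{loc}$. Moreover $(B\times X)\cdot H=0$, because $B=\theta H$. So the right-hand side is $-s\int gH\cdot X+o(s)$.

On $\supp X$ we have $|H(\Psi_s)|\leq1$, and $|H|=1$ wherever $\omega>0$. So the left-hand side is at most
\[
\int_{\supp X}\omega\left(|H+s(\nabla X)H|-1\right)=s\int\omega\,H\cdot(\nabla X)H+O(s^2).
\]
Both signs of $s$ are allowed, and (\ref{E18}) follows.

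Next, fix $T>1+\operatorname{diam}(\supp\theta)$. The measure $\theta\,dx$ is a stationary solution of the continuity equation with the bounded Borel velocity $H$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a finite measure $\Gamma$ on $C([-T,T],\R^3)$ with two properties. It is concentrated on absolutely continuous curves with $\dot\gamma=H(\gamma)$ almost everywhere, and its image under $\gamma\mapsto\gamma(t)$ is $\theta\,dx$ for every $t$. In particular, $\Gamma$-almost every curve stays in $\supp\theta$.

Given a Borel set $E$ of curves and $0\leq\chi\in C_c^\infty((-T,T))$, define $\omega$ and $g$ by
\[
\int\omega\zeta=\int_E\int\chi(t)\zeta(\gamma(t))\,dt\,d\Gamma,\qquad
\int g\zeta=\int_E\int\chi'(t)\zeta(\gamma(t))\,dt\,d\Gamma
\]
for test functions $\zeta$. Then $0\leq\omega\leq C\theta$, $|g|\leq C\theta$ and $\dv(\omega H)=g$. So (\ref{E18}) applies, and it reads
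\[
\int_E\int\dot\gamma\cdot\frac{d}{dt}\left[\chi(t)X(\gamma(t))\right]dt\,d\Gamma=0 .
\]
The set $E$ is arbitrary. Using countable dense families of $\chi$ and $X$, we see that for $\Gamma$-almost every $\gamma$ the inner integral vanishes for all $\chi$ and $X$. Choosing $X$ constant on small balls shows that $\ddot\gamma=0$ on the open set $\{t\mid\gamma(t)\in W\}$.

By Fubini's theorem there is $t_0\in(-1,1)$ with $\dot\gamma(t_0)=H(\gamma(t_0))$ for $\Gamma$-almost every $\gamma$. Consider such a curve with $x:=\gamma(t_0)\in W$. We may assume that $|H(x)|=1$. As long as the curve remains in $W$, it equals $x+(t-t_0)H(x)$, and $H(\gamma(t))=H(x)$ for almost all $t$. The curve cannot leave $\supp\theta$, so by the choice of $T$ it reaches $\partial U$ both before and after $t_0$. Since $\gamma(t_0)$ is distributed according to $\theta\,dx$, this proves (v). $\square$

\section{Proof of Corollary \ref{C1}}
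\pf{Corollary \ref{C1}} For every $\bar M\in\Sub^V_c(\R^3)$ we have $\lambda_+(\bar M)\geq\nu(\bar M)\geq\Lambda V^{-1/3}$. By Theorem \ref{T2} there is an optimal generalised domain of volume $V$, and by Theorem \ref{T3} it has compact support. Theorem \ref{T1}(ii) now shows that both infima equal $\Lambda V^{-1/3}$.

Consequently, in either problem the pairs $(\bar M_k,B_k)$ satisfy the assumptions of Proposition \ref{P1}. Their limit $(\theta,B)$ satisfies the assumptions of Theorem \ref{T3}. Since $\theta=1$ on $U$, we get $\vol(U\setminus\bar M_k)\to0$. The field $H$ is bounded, and $B_k\rightharpoonup B$ in $L^1$ by Lemma \ref{L2}. Therefore
\[
\int_{\bar M_k}|B_k-H|^2=3V-2\int B_k\cdot H+\int_{\bar M_k}|H|^2\ \longrightarrow\ 3V-2\int B\cdot H+\int\theta|H|^2=0 .
\]
As $B=H$ on $U$, the last two limits imply that $B_k\to B$ in $L^2(U)$. $\square$

\appendix
\section{A comparison with the ball}
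\begin{lem}\label{LA}
Let $U\subset\R^3$ be a non-empty bounded open set with $\vol(U)\leq\frac{4\pi}3(3.58)^3$. Let $v\in C^2(U)\cap C(\overline U)$ satisfy $v\geq1$ and $-\Delta v\leq v/4$ in $U$, and $v=1$ on $\partial U$. Then $\int_Uv^4<5\vol(U)$.
\end{lem}
\pf{Lemma \ref{LA}} Let $G_U$ be the inverse of $-\Delta$ on $H^1_0(U)$. Let $G$ be the same operator on the ball $D_R(0)$ of volume $\vol(U)$, and let $\sharp$ denote the symmetric decreasing rearrangement on this ball. Talenti's theorem \cite{T76} states that $(G_Uf)^\sharp\leq Gf^\sharp$ for $0\leq f\in L^2(U)$.

For $\epsilon>0$ the function $(v-1-\epsilon-\frac14G_Uv)_+$ has compact support in $U$. Using it as a test function shows that it vanishes. Hence $v\leq1+\frac14G_Uv$, and so $v^\sharp\leq1+\frac14Gv^\sharp$. The operator $G$ preserves positivity and has $L^2$-norm $R^2/\pi^2<4$. We may therefore iterate, and obtain
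\[
v^\sharp(x)\leq\sum_{n\geq0}(G/4)^n1=\frac{R\sin(|x|/2)}{|x|\sin(R/2)} .
\]
With $k:=R/2\leq1.79$, the mean of $v^4$ over $U$ is thus at most
\[
I(k):=3\int_0^1\left(\frac{\sin kr}{r\sin k}\right)^4r^2\,dr=\frac{3k}{\sin^4k}\int_0^k\frac{\sin^4t}{t^2}\,dt .
\]
Since $t\cot t$ decreases on $(0,\pi)$, the ratio $\sin(kr)/\sin k$ increases with $k$, and so does $I$. Finally $\int_0^\infty t^{-2}\sin^4t\,dt=\pi/4$ and $\sin1.79>0.975$. Hence
\[
I(k)\leq I(1.79)<\frac{3\cdot1.79\cdot\pi/4}{0.975^4}<4.7 .\qquad\square
\]

\begin{thebibliography}{99}\footnotesize
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{BL} H. Brezis and E. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \textit{Proc. Amer. Math. Soc.} 88 (1983), 486--490.
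\bibitem{CDGT} J. Cantarella, D. DeTurck, H. Gluck and M. Teytel. Isoperimetric problems for the helicity of vector fields and the Biot-Savart and curl operators. \textit{J. Math. Phys.} 41 (2000), 5615--5641.
\bibitem{CDGT2} J. Cantarella, D. DeTurck, H. Gluck and M. Teytel. The spectrum of the curl operator on spherically symmetric domains. \textit{Phys. Plasmas} 7 (2000), 2766--2775.
\bibitem{CF} M. Colombo and A. Figalli. Regularity results for very degenerate elliptic equations. \textit{J. Math. Pures Appl.} 101 (2014), 94--117.
\bibitem{EGPS} A. Enciso, W. Gerner and D. Peralta-Salas. Optimal convex domains for the first curl eigenvalue in dimension three. \textit{Trans. Amer. Math. Soc.} 377 (2024), 4519--4540.
\bibitem{EPS} A. Enciso and D. Peralta-Salas. Non-existence of axisymmetric optimal domains with smooth boundary for the first curl eigenvalue. arXiv:2007.05406.
\bibitem{E86} L. C. Evans. Quasiconvexity and partial regularity in the calculus of variations. \textit{Arch. Rational Mech. Anal.} 95 (1986), 227--252.
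\bibitem{G20} W. Gerner. Existence and characterisation of magnetic energy minimisers on oriented, compact Riemannian 3-manifolds with boundary in arbitrary helicity classes. \textit{Ann. Global Anal. Geom.} 58 (2020), 267--285.
\bibitem{G23} W. Gerner. Isoperimetric problem for the first curl eigenvalue. arXiv:2203.00718.
\bibitem{G23b} W. Gerner. Existence of optimal domains for the helicity maximisation problem among domains satisfying a uniform ball condition. arXiv:2305.13642.
\bibitem{G25} W. Gerner. Non-optimal domains for the helicity maximisation problem. arXiv:2510.20533.
\bibitem{HMP} A. Henrot, I. Mazari-Fouquer and Y. Privat. Is the Faber-Krahn inequality true for the Stokes operator? \textit{Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem{HMPS} A. Henrot, I. Mazari-Fouquer, Y. Privat and D. Stantejsky. Shape optimisation of the first solenoidal Maxwell eigenvalue. arXiv:2609.21794.
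\bibitem{KS} R. V. Kohn and G. Strang. Optimal design and relaxation of variational problems I--III. \textit{Comm. Pure Appl. Math.} 39 (1986).
\bibitem{L84} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.
\bibitem{SV} F. Santambrogio and V. Vespri. Continuity in two dimensions for a very degenerate elliptic equation. arXiv:0909.2848.
\bibitem{T76} G. Talenti. Elliptic equations and rearrangements. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.
\bibitem{WZ} G. Wang and M. Zhang. The sharp curl-Sobolev inequality. arXiv:2607.23827.
\bibitem{W58} L. Woltjer. A theorem on force-free magnetic fields. \textit{Proc. Natl. Acad. Sci. USA} 44 (1958), 489--491.
\end{thebibliography}
\end{document}
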